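\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eHom}{\preccurlyeq}
\newcommand{\eExt}{\curlyeqprec}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
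\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\fmod}{mod}

\begin{document}
\title[Abelian subcategories for higher Auslander algebras]{Classification and growth of higher abelian subcategories for higher Auslander algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher Auslander algebra, higher Nakayama algebra, $d$-abelian category, wide subcategory, asymptotic enumeration}

\begin{abstract}
Let $\MM_{n,d}$ be the $d$-cluster tilting subcategory attached to a higher Auslander algebra of type $A$. Herschend and J\o rgensen classified its wide subcategories, that is, those closed under $d$-kernels, $d$-cokernels and $d$-extensions.

We remove the hypothesis on $d$-extensions. The subcategories closed under $d$-kernels and $d$-cokernels correspond bijectively to separated collections of Kupisch pairs, and their connected components come from higher Nakayama algebras. We also characterise each of the three closure properties on its own.

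Finally, we show that the number of these subcategories is $2^{(1+o(1))\mu}$ as $\min\{n,d\}\to\infty$, where $\mu=\frac1n\binom{n+d}{d+1}$, and that the number of wide subcategories is $2^{\Theta(\mu)}$, uniformly in $n$ and $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Subcategories defined by closure conditions link representation theory to combinatorics. For a linearly oriented quiver of type $A$, the wide subcategories of the module category correspond to non-crossing partitions \cite[thm.\ 1.1]{IT}. If one asks for closure under kernels and cokernels, but not under extensions, one obtains the larger class of exact abelian subcategories. For the same quivers, Krause and Stoye \cite{KS} recently showed that these are counted by the large Schr\"oder numbers.

In the $d$-abelian categories of Jasso \cite{J} there are analogous operations, called $d$-kernels, $d$-cokernels and $d$-extensions, and wide subcategories were defined in this setting in \cite{HJV}. The basic examples are the $d$-cluster tilting subcategories $\MM_{n,d}$ of Iyama's higher Auslander algebras of type $A$, see \cite{I}, \cite{OT}. Herschend and J\o rgensen proved that the wide subcategories of $\MM_{n,d}$ are in bijection with non-interlacing collections of subsets of $\{1,\dots,n+d\}$ \cite[thm.\ 3.1]{HJ}. They computed the number $w_{n,d}$ of wide subcategories in small cases and left the general count open. Later the $d$-torsion classes of $\MM_{n,d}$ were classified in \cite{AHJKPT}. Both classifications assume closure under $d$-extensions.

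In this paper we classify all subcategories of $\MM_{n,d}$ that are closed under $d$-kernels and $d$-cokernels. We call them $d$-abelian subcategories. The main result is Theorem~\ref{main}. It shows that each subset in a collection must now carry a Kupisch series, and that the connected $d$-abelian subcategories are the categories attached by Jasso and K\"ulshammer \cite{JK} to higher Nakayama algebras of type $A$. The theorem of Herschend and J\o rgensen is recovered as a special case, with a new proof. The case $d=1$ amounts to the description in \cite{KS}, where every exact abelian subcategory is cut out of a wide one by length bounds. This fails for $d=2$, see Example~\ref{example}.

The classification extends to all higher Nakayama algebras, including the cyclic ones (Theorem~\ref{nakayama}). For $\MM_{n,d}$ we also characterise each of the three closure properties separately, and hence every combination of them (Theorem~\ref{closure}).

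We then turn to counting. Let $a_{n,d}$ be the number of $d$-abelian subcategories of $\MM_{n,d}$. Theorem~\ref{count} states that
\[
\log_2a_{n,d}\sim\frac1n\binom{n+d}{d+1}\qquad\text{as }\min\{n,d\}\to\infty,
\]
and that both $\log_2a_{n,d}$ and $\log_2w_{n,d}$ are within absolute constant factors of the right hand side for all $n$ and $d$. For $w_{n,d}$ we obtain the same asymptotic formula if, in addition, $d/n\to0$, $d/n\to\infty$ or $n$ divides $d$. For fixed $n$ the growth rate is that of a lattice gas, which for $n=3$ is the hard hexagon model. We do not determine the leading constant for fixed $d\ge2$, nor that of $\log_2w_{n,d}$ for a general ratio $d/n$.

The upper bound follows the scheme used by Falgas-Ravry, R\"aty and Tomon \cite{FRT} to count antichains in grids: a partition into rectangles, a random chain, and the container method of Kleitman and Winston \cite{KW}. The new ingredient is a suitable random chain, whose terms must interlace pairwise.

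\section{Preliminaries}

\subsection{Conventions}
We work over a field $K$, and $n,d$ are positive integers. Additive subcategories are full and closed under finite direct sums and direct summands. A weak cokernel of $f\colon X\to Y$ is a morphism $g\colon Y\to Z$ with $gf=0$ through which every $h$ with $hf=0$ factors. An additive subcategory $\WW\subseteq\MM$ is \emph{closed under weak cokernels} if each morphism of $\WW$ has a weak cokernel in $\MM$ whose target lies in $\WW$. Weak kernels are treated dually.

\subsection{$d$-abelian categories and their subcategories}
Let $A$ be a finite dimensional algebra and $\MM\subseteq\fmod A$ a $d$-cluster tilting subcategory. In particular $\Ext^i_A(\MM,\MM)=0$ for $0<i<d$. By \cite[thm.\ 3.16]{J}, the category $\MM$ is $d$-abelian.

A $d$-cokernel of $f_0$ is a sequence $f_1,\dots,f_d$ in $\MM$ such that each $f_i$ is a weak cokernel of $f_{i-1}$ and $f_d$ is an epimorphism. The notion of a $d$-kernel is dual. A $d$-extension is an exact sequence
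\begin{equation}\label{dext}
0\to X\to E_d\to\cdots\to E_1\to Y\to0
\end{equation}
with terms in $\MM$, and two $d$-extensions are equivalent if they have the same class in $\Ext_A^d(Y,X)$. Each class has a \emph{minimal} representative, in which the maps $E_i\to E_{i-1}$ are radical. It is a direct summand of every other representative \cite[props.\ 2.4 and 2.9]{HJ}.

\begin{definition}
An additive subcategory $\WW\subseteq\MM$ is \emph{closed under $d$-cokernels} if each of its morphisms has a $d$-cokernel in $\MM$ with terms in $\WW$, and similarly for $d$-kernels. It is \emph{closed under $d$-extensions} if each minimal $d$-extension with end terms in $\WW$ has all terms in $\WW$. We call $\WW$ a \emph{$d$-abelian subcategory} if it has the first two properties, and \emph{wide} if it has all three.
\end{definition}

\begin{lemma}\label{weak}
An additive subcategory of $\MM$ is closed under $d$-cokernels if and only if it is closed under weak cokernels. The dual statement also holds.
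\end{lemma}
\begin{proof}
A $d$-cokernel starts with a weak cokernel. Conversely, taking left minimal weak cokernels $d$ times gives a $d$-cokernel \cite[sec.\ 2.2]{AHJKPT}, and the target of a left minimal weak cokernel is a summand of the target of any other weak cokernel.
\end{proof}

\subsection{Higher Auslander algebras of type $A$}
We extend the notation of \cite{HJ} slightly.

\begin{definition}
\begin{enumerate}[\rm(1)]
\item Let $\V$ be the set of integer tuples $x=(x_0,\dots,x_d)$ with $x_0<\dots<x_d$. Put $S_x=\{x_0,\dots,x_d\}$ and $|x|=\sum_i x_i$. Write $x[i\mapsto a]$ for the result of replacing $x_i$ by $a$. The symbols $\le$, $\vee$, $\wedge$ denote the componentwise order, maximum and minimum.
\item For $S\subseteq\Z$ put $\X_S=\{x\in\V\mid S_x\subseteq S\}$. A \emph{window} of $S$ is a tuple of $d+1$ consecutive elements of $S$. Put $N_{n,d}=\{1,\dots,n+d\}$ and $\V_{n,d}=\X_{N_{n,d}}$.
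\item Write
\begin{align*}
x\eHom y&\quad\text{if}\quad x_0\le y_0<x_1\le y_1<\dots<x_d\le y_d,\\
x\eExt y&\quad\text{if}\quad x_0<y_0\le x_1<y_1\le\dots\le x_d<y_d.
\end{align*}
Two sets $S,S'$ \emph{interlace} if some $x\in\X_S$ and $y\in\X_{S'}$ are related by $\eHom$ or $\eExt$, in either order.
\item Distinct $x,y\in\V$ are \emph{adjacent} if $x\eHom y$ or $y\eHom x$. In this way every subset of $\V$ is a graph, and we may speak of its components, cliques and independent sets.
\end{enumerate}
\end{definition}

Tuples in $\V$ that differ in exactly one entry are adjacent. For integer tuples $y,z$ we shall often use the implication
\begin{equation}\label{between}
x\eHom w\ \text{ and }\ x\le y\le z\le w\quad\Longrightarrow\quad y,z\in\V\ \text{ and }\ y\eHom z.
\end{equation}

For $\X\subseteq\V$ let $\MM(\X)$ be the category of finite direct sums of objects $M_x$, $x\in\X$, in which $\Hom(M_x,M_y)=Kf_{yx}$. Here $f_{yx}\ne0$ if and only if $x\eHom y$, and $f_{zy}f_{yx}=f_{zx}$ whenever $x\eHom y\eHom z$. The involution $x\mapsto(-x_d,\dots,-x_0)$ reverses $\eHom$. It induces a duality of $\MM(\V)$, which is the duality used in the proofs below.

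Let $A=A_n^{d-1}$ be the higher Auslander algebra of type $A$, and let $\MM_{n,d}$ be the unique $d$-cluster tilting subcategory of $\fmod A$ \cite{I}. We need only the following facts about it.

\begin{theorem}[{\cite[sec.\ 3]{OT}, see also \cite[sec.\ 2.4]{HJ}}]\label{OT}
We may identify $\MM_{n,d}$ with $\MM(\V_{n,d})$. The space $\Ext_A^d(M_y,M_x)$ is non-zero if and only if $x\eExt y$. In that case it is spanned by a minimal $d$-extension
\[
\mathbb{E}_{xy}\colon\quad0\to M_x\to E^{xy}_d\to\cdots\to E^{xy}_1\to M_y\to0,
\]
where $E^{xy}_k$ is the direct sum of the $M_z$ such that $z\in\V$, each $z_i$ lies in $\{x_i,y_i\}$, and $z_i=x_i$ for exactly $k$ indices $i$.
\end{theorem}

\subsection{Higher Nakayama algebras}

\begin{definition}
A \emph{Kupisch series} is a sequence of integers $\ell=(\ell_1,\dots,\ell_r)$, where $r\ge1$, with $\ell_1=1$ and $2\le\ell_j\le\ell_{j-1}+1$ for $j\ge2$. A \emph{Kupisch pair} $(S,\ell)$ consists of such a series and a set of integers $S=\{s_1<\dots<s_{r+d}\}$. We put
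\begin{equation}\label{pair}
\X_{S,\ell}=\{(s_{i_0},\dots,s_{i_d})\in\V\mid i_d-i_0<\ell_{i_d-d}+d\}.
\end{equation}
\end{definition}

Thus $\X_{S,\ell}=\X_S$ precisely when $\ell=(1,2,\dots,r)$. Jasso and K\"ulshammer attach to $\ell$ a higher Nakayama algebra of type $A$ with a distinguished $d$-cluster tilting subcategory $\MM_\ell$. It is equivalent to $\MM(\Y_\ell)$, where $\Y_\ell=\X_{N_{r,d},\ell}$ \cite[sec.\ 2]{JK}.

A \emph{cyclic Kupisch series} of rank $r$ is an $r$-periodic sequence $(\ell_j)_{j\in\Z}$ with $2\le\ell_j\le\ell_{j-1}+1$. For such a series put $\Y_\ell=\{x\in\V\mid x_d-x_0<\ell_{x_d-d}+d\}$, and let $\sigma$ add $r$ to every entry of a tuple. The distinguished $d$-cluster tilting subcategory $\MM_\ell$ of the corresponding higher Nakayama algebra of type $\widetilde A$ is the orbit category of $\MM(\Y_\ell)$ by $\sigma$ \cite[secs.\ 3 and 4]{JK}. This means that there is a functor $F\colon\MM(\Y_\ell)\to\MM_\ell$ which preserves radical morphisms, identifies the $\sigma$-orbits in $\Y_\ell$ with the indecomposables of $\MM_\ell$, and induces natural isomorphisms
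\begin{equation}\label{cover}
\bigoplus_{j\in\Z}\Hom(\sigma^jM',M)\cong\Hom(FM',FM).
\end{equation}

\section{$d$-abelian subcategories}

\subsection{Main result}
A \emph{collection} is a set $\Sigma$ of Kupisch pairs $(S,\ell)$ with $S\subseteq N_{n,d}$. It is \emph{separated} if there are no distinct members $(S,\ell)$, $(S',\ell')$ and tuples $x\in\X_{S,\ell}$, $y\in\X_{S',\ell'}$ with $x\eHom y$. We write $\X_\Sigma$ for the union of the sets $\X_{S,\ell}$ with $(S,\ell)\in\Sigma$.

\begin{theorem}\label{main}
For all positive integers $n$ and $d$, the assignment $\Sigma\mapsto\MM(\X_\Sigma)$ is a bijection
\[
\{\text{separated collections}\}\to\{d\text{-abelian subcategories of }\MM_{n,d}\}.
\]
The category $\MM(\X_\Sigma)$ is equivalent to $\prod_{(S,\ell)\in\Sigma}\MM_\ell$. It is wide if and only if every series in $\Sigma$ has the form $(1,2,\dots,r)$ and the sets $S$ are pairwise non-interlacing.
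\end{theorem}

\begin{example}\label{example}
Let $n=5$, $d=2$, $S=\{1,\dots,7\}$ and $\ell=(1,2,2,2,2)$. Then $\X_{S,\ell}$ consists of the tuples with $x_2-x_0\le3$. Every tuple adjacent to $(1,4,7)$ has $x_2-x_0\ge4$. Hence $(S,\ell)$ and $(\{1,4,7\},(1))$ form a separated collection, although one set contains the other. The resulting subcategory generates $\MM_{5,2}$ as a wide subcategory. It contains $M_{147}$ but not $M_{137}$, so it is not cut out of $\MM_{5,2}$ by length bounds.
\end{example}

The proof occupies the next three subsections.

\subsection{Closure conditions}
Consider the following conditions on a set $\X\subseteq\V$, in which $x,x',y,y'$ range over $\X$.
\begin{enumerate}
\item[(C1)] If $x\eHom y$ and $x_i<y_i$ with $i>0$, then $y[i-1\mapsto x_i]\in\X$.
\item[(C2)] If $x\eHom y$ and $x\eHom y'$, then $y\vee y'\in\X$.
\item[(K1)] If $x\eHom y$ and $x_i<y_i$ with $i<d$, then $x[i+1\mapsto y_i]\in\X$.
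\item[(K2)] If $x\eHom y$ and $x'\eHom y$, then $x\wedge x'\in\X$.
\item[(E)] If $x\eExt y$, then $\X$ contains each $z\in\V$ with $z_i\in\{x_i,y_i\}$ for all $i$.
\end{enumerate}
Duality interchanges (C1) with (K1) and (C2) with (K2).

\begin{theorem}\label{closure}
Let $\X\subseteq\V_{n,d}$. The subcategory $\MM(\X)\subseteq\MM_{n,d}$ is closed under
\begin{enumerate}[\rm(1)]
\item $d$-cokernels if and only if $\X$ satisfies {\rm(C1)} and {\rm(C2)};
\item $d$-kernels if and only if $\X$ satisfies {\rm(K1)} and {\rm(K2)};
\item $d$-extensions if and only if $\X$ satisfies {\rm(E)}.
\end{enumerate}
\end{theorem}

The necessity of (C1), (K1) and (E) goes back to \cite[lem.\ 3.8 and prop.\ 2.18]{HJ}, and the case $d=1$ can be found in \cite{KS}. For subcategories closed under $d$-quotients, the reduction to indecomposable end terms in (3) is due to \cite{AHJKPT}. Parts (1) and (2) follow from Lemma~\ref{weak}, the next proposition with $\Y=\V_{n,d}$, and duality.

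\begin{proposition}\label{cokernels}
Let $\X\subseteq\Y\subseteq\V$, where $\Y$ satisfies {\rm(C1)} and {\rm(C2)}. Then $\MM(\X)$ is closed under weak cokernels in $\MM(\Y)$ if and only if $\X$ satisfies {\rm(C1)} and {\rm(C2)}.
\end{proposition}
\begin{proof}
Assume that $\MM(\X)$ is closed under weak cokernels. In the situation of (C1), put $u=y[i-1\mapsto x_i]\in\Y$. Then $f_{uy}\ne0$ and $f_{uy}f_{yx}=0$. Factoring $f_{uy}$ through a weak cokernel of $f_{yx}$, we find $v\in\X$ with $y\eHom v\eHom u$ and $f_{vx}=0$. The tuple $v$ agrees with $y$ outside position $i-1$. So $f_{vx}=0$ forces $v_{i-1}\ge x_i$, and $u=v\in\X$.

In the situation of (C2), put $u=y\vee y'\in\Y$ and note that $x\eHom u$. The non-zero morphism $(f_{uy},-f_{uy'})$ annihilates the morphism $M_x\to M_y\oplus M_{y'}$ with components $f_{yx}$ and $f_{y'x}$. Factoring through a weak cokernel, we find $v\in\X$ with $v\eHom u$ and a non-zero morphism $(\lambda f_{vy},\lambda'f_{vy'})$ with the same property. Since $f_{vx}\ne0$ by \eqref{between}, both of its components must be non-zero. Hence $v\ge y\vee y'$, and again $u=v\in\X$.

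Conversely, assume (C1) and (C2) for $\X$. If $g_1$ is a weak cokernel of $f_1\colon X_1\to Y$ and $g_2$ is one of $g_1f_2$, then $g_2g_1$ is a weak cokernel of $(f_1,f_2)\colon X_1\oplus X_2\to Y$. So it is enough to treat morphisms with indecomposable source. After splitting off zero components and rescaling, we are left with $f=(f_{y^jx})_j\colon M_x\to Y=\bigoplus_jM_{y^j}$, where $x\eHom y^j$ for all $j$. Let $g$ be the morphism starting in $Y$ whose components are
\begin{align*}
&f_{uy^j}&&\text{for }u=y^j[i-1\mapsto x_i],\text{ where }i>0\text{ and }x_i<y^j_i,\\
&f_{uy^j}-f_{uy^k}&&\text{for }u=y^j\vee y^k,\text{ where }j\ne k,
\end{align*}
the projections from $Y$ being understood. The target of $g$ lies in $\MM(\X)$, and $gf=0$.

Suppose that $h=\sum_j\lambda_jf_{zy^j}$ satisfies $hf=0$, where the sum runs over those $j$ with $y^j\eHom z$. If $x\eHom z$, then $\sum_j\lambda_j=0$. So $h$ is a linear combination of differences $f_{zy^j}-f_{zy^k}$, and these factor through components of the second kind by \eqref{between}. If $x\not\eHom z$ and $h\neq0$, then $x\le z$, so $z_{i-1}\ge x_i$ for some $i>0$. For each $j$ in the sum we get $x_i<y^j_i$ and $y^j\le y^j[i-1\mapsto x_i]\le z$. So $f_{zy^j}$ factors through a component of the first kind. Thus $g$ is a weak cokernel of $f$.
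\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}(3)]
Necessity follows from Theorem~\ref{OT}. Assume (E), and let \eqref{dext} be a minimal $d$-extension with $X,Y\in\MM(\X)$. We work in the bounded derived category of $A$, and write $P*Q$ for the class of objects $Z$ admitting a triangle $P\to Z\to Q\to P[1]$. This operation is associative. The complex $E=(E_d\to\dots\to E_1)$, with $E_1$ in degree $0$, lies in $X[d-1]*Y$. Hence
\[
E\in L_1*\dots*L_p
\]
for certain factors of the form $M_x[i]$ with $x\in\X$ and $0\le i<d$. The \emph{weight} of such an expression is the sum of $(d+2)^{|x|}$ over its factors with $i=0$. An \emph{inversion} is a factor $M_x[i]$ together with a later factor $M_y[j]$ such that $i>j$, or $i=j$ and $|x|<|y|$. Choose an expression of least weight, and among these one with the fewest inversions.

If there is an inversion, then there is one formed by neighbouring factors $M_x[i]$ and $M_y[j]$. We can replace them by a single object $Z\in M_x[i]*M_y[j]$, whose connecting morphism lies in $\Ext_A^{1+i-j}(M_y,M_x)$. If this morphism is zero, we may swap the two factors, which lowers the number of inversions. Otherwise $i=d-1$, $j=0$ and $x\eExt y$. By Theorem~\ref{OT}, the object $Z$ is then isomorphic to the middle part of $\mathbb{E}_{xy}$, so
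\[
Z\in E^{xy}_1*E^{xy}_2[1]*\dots*E^{xy}_d[d-1].
\]
By (E) this gives a new expression for $E$. Its weight is smaller, since $E_1^{xy}$ has at most $d+1$ summands $M_z$, all with $|z|<|y|$. Both cases contradict our choice, so there are no inversions. As $\Ext^1_A(M_y,M_x)=0$ for $|x|\ge|y|$, we obtain
\[
E\in U_0*U_1[1]*\dots*U_{d-1}[d-1]\quad\text{with }U_i\in\MM(\X).
\]

Since $\Ext^i_A(\MM_{n,d},\MM_{n,d})=0$ for $0<i<d$, morphisms between complexes over $\MM_{n,d}$ concentrated in homological degrees $0,\dots,d-1$ are the same in the homotopy category as in the derived category. Taking successive cones, we see that $E$ is homotopy equivalent to a complex $U_{d-1}\to\dots\to U_0$. The differentials of $E$ are radical, so $E$ is a direct summand of this complex. Hence all $E_i$ lie in $\MM(\X)$.
\end{proof}

\subsection{Injectivity}
We first describe the sets $\X_{S,\ell}$ in a way that also allows infinite $S$.

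\begin{definition}
Let $\B\subseteq\V$ be non-empty, with \emph{support} $S=\bigcup_{x\in\B}S_x$. We call $\B$ a \emph{block} if
\begin{enumerate}
\item[(B1)] $\X_{S\cap[x_0,x_d]}\subseteq\B$ for all $x\in\B$, and
\item[(B2)] $\X_T\subseteq\B$ for each set $T$ of $d+2$ consecutive elements of $S$.
\end{enumerate}
\end{definition}

For instance, $\Y_\ell$ is a block for every cyclic Kupisch series $\ell$.

\begin{lemma}\label{blocks}
The map $(S,\ell)\mapsto\X_{S,\ell}$ is a bijection from Kupisch pairs to finite blocks. Every block is connected and satisfies {\rm(C1)}, {\rm(C2)}, {\rm(K1)} and {\rm(K2)}.
\end{lemma}
\begin{proof}
A block contains all windows of its support $S$. So by (B1), a finite block has the form \eqref{pair} for unique integers $\ell_j$ with $1\le\ell_j\le j$. For a set of this form, (B1) and (B2) together say exactly that $2\le\ell_j\le\ell_{j-1}+1$ for $j\ge2$. This proves the first claim.

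For finite $T$ with $|T|>d$, the graph $\X_T$ is connected: any tuple can be changed into the first window of $T$ one entry at a time, from left to right. Hence (B1) connects each element of a block to a window, and (B2) connects consecutive windows.

The tuple produced by (C1) has its entries in $S\cap[y_0,y_d]$. So does $y\vee y'$ in (C2), if we choose notation with $y_d\ge y'_d$. Thus (B1) implies (C1) and (C2). Dually, it implies (K1) and (K2).
\end{proof}

\begin{corollary}\label{injective}
The map in Theorem~\ref{main} is well-defined and injective, and $\MM(\X_\Sigma)\simeq\prod_{(S,\ell)\in\Sigma}\MM_\ell$.
\end{corollary}
\begin{proof}
By Lemma~\ref{blocks}, the sets $\X_{S,\ell}$ are the components of $\X_\Sigma$, and they determine $\Sigma$. The hypothesis of each of (C1), (C2), (K1), (K2) involves tuples from a single component. Hence $\X_\Sigma$ satisfies these conditions, and Theorem~\ref{closure} applies. Finally, there are no non-zero morphisms between different components, and $\MM(\X_{S,\ell})\simeq\MM(\Y_\ell)$ by relabelling $S$.
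\end{proof}

\subsection{Surjectivity}
Let $\X\subseteq\V$ satisfy (C1) and (K1). Call a finite set $T\subseteq\Z$ \emph{full} if $|T|>d$ and $\X_T\subseteq\X$. The next three lemmas produce larger and larger full sets. The first is a combinatorial form of \cite[lem.\ 3.7]{HJ}.

\begin{lemma}\label{one}
If $x,y\in\X$ differ in exactly one entry, then $S_x\cup S_y$ is full.
\end{lemma}
\begin{proof}
Write $S_x\cup S_y=\{t_0<\dots<t_{d+1}\}$, and let $z^j$ be the tuple obtained by omitting $t_j$. Then $\{x,y\}=\{z^{j+1},z^j\}$ for some $j$. Whenever $z^{j+1}$ and $z^j$ lie in $\X$, we may apply (K1) and (C1) to $z^{j+1}\eHom z^j$ with $i=j$. This gives $z^{j+2}\in\X$ if $j<d$, and $z^{j-1}\in\X$ if $j>0$. Now iterate.
\end{proof}

\begin{lemma}\label{transport}
Let $x,y\in\X$ be adjacent and $y_0\le a\le y_d$. If $S_x\cup\{a\}$ is full, then so is $S_y\cup\{a\}$.
\end{lemma}
\begin{proof}
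By duality we may assume $x\eHom y$. We may also assume $a\notin S_y$, so that $y_{i-1}<a<y_i$ for some $i>0$. The tuple $u=x[i\mapsto a]$ satisfies $u\eHom y$. In particular $u\in\V$, and so $u\in\X$ because $S_x\cup\{a\}$ is full. By (C1) we get $y[i-1\mapsto a]\in\X$. Apply Lemma~\ref{one} to this tuple and $y$.
\end{proof}

\begin{lemma}\label{insert}
Let $T$ be full, $x\in\X_T$ and $x_0\le a\le x_d$. If $S_x\cup\{a\}$ is full, then so is $T\cup\{a\}$.
\end{lemma}
\begin{proof}
Assume $a\notin T$. The set $\mathcal{Z}=\{z\in\X_T\mid z_0<a<z_d\}$ contains $x$. It is connected: move $z_0$ to $\min T$, move $z_d$ to $\max T$, and then lower $z_1,\dots,z_{d-1}$ in turn as far as possible. By Lemma~\ref{transport}, the set $S_z\cup\{a\}$ is full for every $z\in\mathcal{Z}$.

It remains to note that every $d$-element subset of $T$ lies in $S_z$ for some $z\in\mathcal{Z}$. Indeed, add $\min T$ if all its elements exceed $a$, add $\max T$ if none does, and add any further element of $T$ otherwise.
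\end{proof}

\begin{proposition}\label{components}
Every component of $\X$ is a block.
\end{proposition}
\begin{proof}
For $x\in\X$ let $J(x)$ be the set of integers $a\in[x_0,x_d]$ for which $S_x\cup\{a\}$ is full. Adding its elements to $S_x$ one at a time, Lemma~\ref{insert} shows that $J(x)$ is full. Moreover,
\begin{equation}\label{restrict}
J(z)=J(x)\cap[z_0,z_d]\quad\text{for all }z\in\X_{J(x)}.
\end{equation}
The inclusion $\supseteq$ holds because $J(x)$ is full. If $a\in J(z)$, then $J(x)\cup\{a\}$ is full by Lemma~\ref{insert}, and so $a\in J(x)$.

Call $x\in\X$ \emph{short} if $J(x)=S_x$. For short $x$ and $y$, say that $y$ \emph{follows} $x$ if $y=(x_1,\dots,x_d,y_d)$ and $S_x\cup S_y$ is full. If $y$ and $y'$ both followed $x$, with $y_d<y'_d$, then Lemma~\ref{one} would give $y_d\in J(y')\setminus S_{y'}$. So each short tuple is followed by at most one short tuple, and dually it follows at most one. The short tuples therefore split into disjoint maximal strings, possibly infinite. Each string is the set of all windows of a unique set $S\subseteq\Z$.

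Let $x\in\X$. By \eqref{restrict}, the windows of $J(x)$ are short and follow one another. So they lie in one string, whose set we denote by $S(x)$. Then $J(x)=S(x)\cap[x_0,x_d]$, and \eqref{restrict} gives $S(z)=S(x)$ for all $z\in\X_{J(x)}$. If $x\eHom y$ in $\X$, then Lemma~\ref{transport} shows that $y_0\in J(x)$ and $x_1,\dots,x_d\in J(y)$. Hence $z=(y_0,x_1,\dots,x_d)$ lies in both $\X_{J(x)}$ and $\X_{J(y)}$, and $S(x)=S(z)=S(y)$.

Now fix the set $S$ of a string, and put $\B=\{x\in\X\mid S(x)=S\}$. We have shown that $\B$ is a union of components, that it has support $S$, and that it satisfies (B1). If $T$ consists of $d+2$ consecutive elements of $S$, then $\X_T$ is a connected subset of $\X$ containing a window of $S$. This gives (B2). So $\B$ is a block, and it is a single component by Lemma~\ref{blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\MM(\X)$ be a $d$-abelian subcategory. By Theorem~\ref{closure}, Proposition~\ref{components} and Lemma~\ref{blocks}, the components of $\X$ have the form $\X_{S,\ell}$. Hence $\X=\X_\Sigma$ for a separated collection $\Sigma$. In view of Corollary~\ref{injective}, it remains to decide when $\X_\Sigma$ satisfies (E). It clearly does if $\X_{S,\ell}=\X_S$ for all members and the sets $S$ are pairwise non-interlacing.

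Conversely, assume (E) and let $(S,\ell)\in\Sigma$. We show by induction on $p$ that $\X_T\subseteq\X_{S,\ell}$ for each set $T=\{t_1<\dots<t_p\}$ of consecutive elements of $S$. This is known for $p\le d+2$. For larger $p$, the tuples
\[
x=(t_1,\dots,t_d,t_{p-1})\quad\text{and}\quad y=(t_2,\dots,t_{d+1},t_p)
\]
lie in $\X_{S,\ell}$ by induction, and $x\eExt y$. So $(t_1,\dots,t_d,t_p)\in\X_\Sigma$. This tuple is adjacent to $x$, so it lies in $\X_{S,\ell}$, and (B1) completes the induction. Hence $\X_{S,\ell}=\X_S$.

Finally, let $x\eExt y$ in $\X_\Sigma$. By (E), replacing the entries of $x$ by those of $y$ from right to left gives a path in $\X_\Sigma$. So $x$ and $y$ lie in the same component, and distinct members of $\Sigma$ do not interlace.
\end{proof}

\subsection{Extension to higher Nakayama algebras}

\begin{theorem}\label{nakayama}
For a Kupisch series $\ell$, the $d$-abelian subcategories of $\MM_\ell$ are the categories $\MM(\X)$, where $\X\subseteq\Y_\ell$ and every component of $\X$ is a block. For a cyclic Kupisch series, they correspond bijectively, by $\X\mapsto\add F\MM(\X)$, to the $\sigma$-invariant sets $\X$ of this kind.
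\end{theorem}
\begin{proof}
In both cases $\Y_\ell$ is a block. By Lemma~\ref{blocks} and Propositions~\ref{cokernels} and~\ref{components}, the category $\MM(\X)$ is closed under weak kernels and weak cokernels in $\MM(\Y_\ell)$ if and only if the components of $\X$ are blocks. With Lemma~\ref{weak}, this settles the first case. In the cyclic case, let $\X$ be $\sigma$-invariant. By duality it suffices to show that $\MM(\X)$ is closed under weak cokernels if and only if $\add F\MM(\X)$ is.

We use a standard criterion, valid in a category with weak cokernels for an additive subcategory $\WW$ admitting minimal right approximations. Call such an approximation $p\colon W\to M$ \emph{strict} if $pf=0$ implies $f=0$ for morphisms $f$ of $\WW$. Then $\WW$ is closed under weak cokernels if and only if all these approximations are strict. Indeed, suppose that $pf=0$ and that $f$ has a weak cokernel $g$ lying in $\WW$. Then $p=phg$ for some $h$, so $hg$ is invertible and $f=0$. Conversely, factor a weak cokernel of a morphism $f$ of $\WW$ as $pg$ with $p$ strict. Then $gf=0$, so $g$ is a weak cokernel of $f$ as well.

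Each vertex of $\Y_\ell$ has finitely many neighbours, so each $M\in\MM(\Y_\ell)$ has a minimal right $\MM(\X)$-approximation $p$. A morphism $p$ is right minimal exactly when all $f$ with $pf=0$ are radical. Hence \eqref{cover} shows that $Fp$ is a minimal right $\add F\MM(\X)$-approximation of $FM$, and that $Fp$ is strict if and only if $p$ is.
\end{proof}

\section{Number of subcategories}

\subsection{Growth rates}
Let $a_{n,d}$ and $w_{n,d}$ be the numbers of $d$-abelian and of wide subcategories of $\MM_{n,d}$. Throughout this section we put
\[
N=n+d,\quad m=n-1,\quad V=\V_{n,d},\quad\mu=\frac{|V|}n=\frac1n\binom{n+d}{d+1},\quad\kappa=\min\{n,d+1\}.
\]
Let $\bar d$ be the remainder of $d$ on division by $n$. Let $Z_m(R)$ be the number of subsets of $\{1,\dots,R\}^m$ in which no two distinct points differ by a vector in $\{0,1\}^m$.

\begin{theorem}\label{count}
\begin{enumerate}[\rm(1)]
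\item There is an absolute constant $C$ such that, for all $n$ and $d$,
\[
\frac\mu2\le\Bigl(1-\frac{\bar d}{N}\Bigr)\mu\le\log_2w_{n,d}\le\log_2a_{n,d}\le C\mu.
\]
\item As $\min\{n,d\}\to\infty$ we have $\log_2a_{n,d}\sim\mu$. If also $\bar d/N\to0$, then $\log_2w_{n,d}\sim\mu$.
\item For fixed $n\ge2$ and $d\to\infty$, both $w_{n,d}^{1/|V|}$ and $a_{n,d}^{1/|V|}$ converge to $\eta_n=\lim_{R\to\infty}Z_m(R)^{1/R^m}$.
\end{enumerate}
\end{theorem}

In particular $w_{n,d}=2^{\Theta(n^d)}$ for fixed $d$. The constant $\eta_2$ is the golden ratio, in agreement with the recurrence for $w_{2,d}$ in \cite{HJ}. The constant $\eta_3$ is by definition the hard hexagon constant, which Baxter \cite{Ba} evaluated as $1.3954\ldots$.

\subsection{Reduction to independent sets}
For $\X\subseteq V$ let $b(\X)$ be the number of independent subsets of $\X$.

\begin{lemma}\label{lower}
We have $\log_2b(V)\ge\mu$ and $\log_2w_{n,d}\ge(1-\bar d/N)\mu\ge\mu/2$.
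\end{lemma}
\begin{proof}
Let $x,y\in V$ be distinct. Summing the defining inequalities shows that $1\le|y|-|x|\le n-1$ if $x\eHom y$, and that $d+1\le|y|-|x|\le N-1$ if $x\eExt y$. So fixing $|x|$ modulo $n$ gives an independent set, and one of these sets has at least $\mu$ elements.

For both relations, $|y|-|x|$ is congruent modulo $N$ to one of $\pm1,\dots,\pm(n-1)$. Put $k=\lfloor N/n\rfloor$, and consider the tuples for which $|x|$ is congruent modulo $N$ to one of $c,c+n,\dots,c+(k-1)n$. No two of them are related by $\eHom$ or $\eExt$, so every subset defines a wide subcategory. For some $c$ there are at least $k|V|/N$ such tuples. Finally, $kn/N=1-\bar d/N$ and $kn/N>k/(k+1)\ge1/2$.
\end{proof}

\begin{lemma}\label{compare}
We have $\log b(V)\le\log a_{n,d}\le\bigl(1+O(\frac{\log(d+1)}d)\bigr)\log b(V)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
The first inequality holds because single tuples are blocks. Let $\alpha\le\log_2b(V)$ be the largest size of an independent set.

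Let $I$ be independent and $x\in I$. Then $I$ has at most one element of the form $(x_1,\dots,x_d,c)$, and at most one of the form $(c,x_0,\dots,x_{d-1})$. So we can fix an ordering of $I$ in which $(x_1,\dots,x_d,c)$ comes directly after $x$ whenever both lie in $I$.

Given a separated collection $\Sigma$, let $I$ be the independent set of all windows of its members, and label the $j$th window of $(S,\ell)$ by $\ell_j$. The windows of each member are consecutive in $I$, and a new member starts at each label $1$. So $I$ and the labels determine $\Sigma$. Suppose that $k$ labels exceed $1$. These labels form a sequence which starts at $2$ and rises by at most $1$ in each step. The number of such sequences is a Catalan number, at most $4^k$.

A member with $r$ windows contains $(r-1)(d+1)+1$ tuples $(s_{i_0},\dots,s_{i_d})$ with $i_d-i_0\le d+1$. If two of them are adjacent, their index sums differ by $1$ or $2$. So at least a third of them form an independent set. Summing over $\Sigma$ gives $k\le3\delta\alpha$, where $\delta=1/(d+1)$. Therefore
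\[
\frac{a_{n,d}}{b(V)}\le\sum_{k\le3\delta\alpha}\binom\alpha k4^k\le\delta^{-3\delta\alpha}(1+4\delta)^\alpha.\qedhere
\]
\end{proof}

The \emph{gaps} of $x\in V$ are $g_l=x_l-x_{l-1}-1$ for $0\le l\le d+1$, where $x_{-1}=0$ and $x_{d+1}=N+1$. They identify $V$ with the set of $(d+2)$-tuples of non-negative integers with sum $m$.

Let $d\ge2$. A \emph{rectangle} is a maximal subset of $V$ on which all entries except $x_0$ and $x_2$ are constant. It is a product of two chains, say of sizes $p$ and $p'$, in which distinct comparable elements are adjacent. For a union $\X$ of rectangles, let $\pi(\X)$ be the sum of $p+p'$ over its rectangles. This is the number of elements of $\X$ with $g_0=0$ plus the number with $g_2=0$. In particular,
\begin{equation}\label{perimeter}
\pi(V)=2\binom{N-1}d=\frac{2n(d+1)}N\,\mu\le2\kappa\mu.
\end{equation}

\begin{lemma}\label{rectangles}
Let $\X$ be a union of rectangles and $r$ a positive integer. There is a family of at most $2^{\pi(\X)/r}$ subsets of $\X$, each of size at most $r\pi(\X)$, such that every independent subset of $\X$ lies in one of them. In particular $\log_2b(\X)\le2\pi(\X)$.
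\end{lemma}
\begin{proof}
Cut a $p\times p'$ rectangle into $r\times r$ tiles, with smaller tiles along two sides. An antichain is covered by a path of tiles that runs from the top left to the bottom right corner by steps to the right and downwards. Such a path has at most $(p+p')/r$ steps and covers at most $r(p+p')$ points. Choose a path in each rectangle. For the last claim take $r=1$.
\end{proof}

\subsection{A random clique}
Fix $0<\eps<1/10$. In this subsection $\kappa$ is sufficiently large in terms of $\eps$, and $o(\cdot)$ refers to $\kappa\to\infty$. We construct a random clique that contains each typical tuple with probability at least about $1/\mu$. Put $L=\lfloor\eps d\rfloor$ and
\[
P=\{4,\dots,L+3\},\quad B=\{L+4,\dots,d-L\},\quad Q=\{d+2-L,\dots,d+1\}.
\]
For non-negative integers $g,g'$ and $\beta>0$ define
\[
H(g)=\sum_{j=1}^g\frac1j,\qquad e_\beta(g)=\prod_{j=1}^g\Bigl(1+\frac{\beta-1}j\Bigr),\qquad\phi(g,g')=\sum_{s=1}^g\sum_{u=0}^{g'}\frac1{s+u}.
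\]
Then $\sum_ge_\beta(g)q^g=(1-q)^{-\beta}$ and $\phi(g,g')\le g+g'$. We use the following functions of the gaps:
\begin{gather*}
D=\sum_{l\in P}H(g_l)-\sum_{l\in Q}H(g_l),\qquad\Phi=\sum_{i\in B}\phi(g_i,g_{i+1}),\\
\rho_\delta=\prod_{l\in P}e_{1+\delta}(g_l)\prod_{l\in Q}e_{1-\delta}(g_l).
\end{gather*}
Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we have
\begin{equation}\label{rho}
\rho_\delta\ge\exp(\delta D-4L\delta^2)\quad\text{for }|\delta|\le1/2.
\end{equation}
Let $\T\subseteq V$ be the set of \emph{typical} tuples, defined by the three conditions
\[
D\ge-\eps L,\qquad\Phi\ge(1-3\eps)n,\qquad g_l\le n/\sqrt\kappa\ \text{ for all }l\ge4.
\]
They do not involve $g_0,\dots,g_3$, so $\T$ and $V\setminus\T$ are unions of rectangles.

\begin{lemma}\label{typical}
We have $\pi(V\setminus\T)=o(\mu)$.
\end{lemma}
\begin{proof}
By the symmetry between $g_0$ and $g_2$, the ratio $\pi(V\setminus\T)/\pi(V)$ is the probability that a uniformly random tuple $(g_1,\dots,g_{d+1})$ with sum $m$ violates one of the conditions. By \eqref{perimeter}, it suffices to show that this probability is $o(1/\kappa)$.

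Instead, let $g_1,\dots,g_{d+1}$ be independent, with $\PP(g_l\ge j)=q^j$ for $q=m/N$. Conditioning on the sum being $m$ gives back the uniform distribution. The probability of this sum is $(1-q)\binom Nmq^m(1-q)^{N-m}$. This is $\Omega((1-q)/\sqrt\kappa)$ by Chebyshev's inequality, since the binomial distribution in question has mode $m$ and variance at most $\kappa$. Also, $g_1$ takes each value with probability at most $1-q$. So conditioning multiplies the probability of an event not involving $g_1$ by $O(\sqrt\kappa)$. It is therefore enough to show that, for independent gaps, each condition fails with probability $o(\kappa^{-3/2})$.

We have $\EE e_\beta(g_l)=(1-q)^{1-\beta}$, and so $\EE\rho_\delta=1$. Markov's inequality and \eqref{rho} with $\delta=-\eps/8$ give $\PP(D<-\eps L)\le\exp(-\eps^2L/16)$.

Put $\lambda=q/(1-q)=m/(d+1)$. Then
\[
\EE\phi(g_i,g_{i+1})=\sum_{s\ge1,\,u\ge0}\frac{q^{s+u}}{s+u}=\lambda,\qquad
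\sum_{i\in B}\EE\phi(g_i,g_{i+1})^2\le4(d+1)(\lambda+2\lambda^2)\le\frac{12n^2}\kappa.
\]
Thus $\EE\Phi=(1-2\eps+o(1))n$. If the second condition fails, then the sum over the even or over the odd $i\in B$ is at least $\eps n/3$ below its mean. A sum of independent non-negative variables $Y_i$ is at least $c$ below its mean with probability at most $\exp(-c^2/(2\sum\EE Y_i^2))$, see \cite{Ma}. So the second condition fails with probability at most $2\exp(-\eps^2\kappa/216)$.

Finally, $(d+1)q\le\kappa$ and $(1-q)n\ge\kappa/2$. So the third condition fails with probability at most $(d+1)q^{n/\sqrt\kappa}\le\kappa\exp(1-\sqrt\kappa/2)$.
\end{proof}

\begin{proposition}\label{clique}
There is a random clique $\CC\subseteq V$ such that, for all $z\in\T$ and all $y\in V\setminus\{z\}$ with $y\eHom z$,
\[
\PP(z\in\CC)\ge\frac{1-6\eps}\mu\qquad\text{and}\qquad\PP(y\in\CC\mid z\in\CC)\le3\kappa^{-1/4}.
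\]
\end{proposition}
\begin{proof}
Step 1: The construction. A \emph{cluster} consists of a position $\xi\in(0,d+2)$ and an integer size $j\ge1$. Let $\nu$ be the measure on finite sets of clusters that is given on sets of $p$ clusters by $\frac1{p!}\prod_{k=1}^p\frac{\mathrm d\xi_k}{j_k}$. It factorises over disjoint intervals. In an interval of length $\beta$, the configurations of total size $g$ have measure $e_\beta(g)$, because $\exp(\beta\sum_jq^j/j)=(1-q)^{-\beta}$. Choose a random configuration by restricting $\nu$ to total size $m$ and dividing by $e_{d+2}(m)=|V|$. (The sizes then follow the sampling formula of Ewens \cite{Ew}.)

For $-1\le i\le d+1$ and $0\le t\le1-\eps$ put
\[
c_i(t)=i+1+t\theta_i,\qquad\theta_i=\min\Bigl\{1,\frac{\max\{i-3,0\}}L,\frac{d+1-i}L\Bigr\}.
\]
We call $(c_{l-1}(t),c_l(t)]$ the $l$th \emph{cell} at time $t$. Its length is $1+t/L$ for $l\in P$, it is $1-t/L$ for $l\in Q$, and it is $1$ otherwise. Let $x(t)\in V$ be the tuple whose $l$th gap is the total size in the $l$th cell. Thus $x_i(t)$ is $i+1$ plus the total size in $(0,c_i(t)]$. As $c_i(t)<c_{i+1}(0)$, we have $x(0)\eHom x(1-\eps)$.

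When $c_i$ meets a cluster of size $j$, the entry $x_i$ increases by $j$, and we carry this out in $j$ unit steps. Almost surely no two meetings are simultaneous. We obtain a strictly increasing chain from $x(0)$ to $x(1-\eps)$, which is a clique by \eqref{between}. Let $\CC$ consist of the tuples reached by a unit step in a coordinate $i\in B$.

Step 2: The first estimate. Let $z\in\T$ have gaps $g_l$, and let $i\in B$. Consider the event that $z$ is reached at time $t$ by the $s$th of $s+u$ unit steps in coordinate $i$. It says that there is a cluster of size $s+u$ at $c_i(t)$, and that the other clusters have total size $g_i-s$ in cell $i$, $g_{i+1}-u$ in cell $i+1$, and $g_l$ in each remaining cell $l$. Cells $i$ and $i+1$ have length $1$, the function $e_1$ is constantly $1$, and $\theta_i=1$. So the event has density $\rho_{t/L}\,\mathrm dt/((s+u)|V|)$. Summing over $s$ and $u$ gives
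\begin{equation}\label{reach}
\PP(z\text{ is reached by a step in coordinate }i)=\frac{\phi(g_i,g_{i+1})}{|V|}\int_0^{1-\eps}\rho_{t/L}\,\mathrm dt.
\end{equation}
By \eqref{rho}, the integrand is at least $\exp(-\eps-4/L)$. Summing over $i\in B$, we get
\[
\PP(z\in\CC)\ge(1-3\eps)(1-\eps)\exp(-\eps-4/L)/\mu\ge(1-6\eps)/\mu.
\]

Step 3: The second estimate. Let $U=\{l\in B\mid y_l<z_l\}$. If $y,z\in\CC$, then $z$ is reached by a step in a coordinate $i\in U$. If $|U|\le\kappa^{1/4}$, then \eqref{reach} bounds the conditional probability of this by $2|U|n/(\sqrt\kappa\,\Phi)\le3\kappa^{-1/4}$.

Now let $|U|>\kappa^{1/4}$. Condition on the data $i,t,s,u$ of Step 2, and put $U'=U\setminus\{i,i+1\}$. The cells $l\in U'$ at time $t$ have length $1$ and independent contents. Let $v_l(\tau)$ be the total size in $[c_l(t)-\tau,c_l(t)]$, and put $k_l=z_l-y_l$. Then $1\le k_l\le g_l$, and for fixed $0<\tau<1$ we have
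\[
\PP(v_l(\tau)=k_l)=e_\tau(k_l)\,e_{1-\tau}(g_l-k_l)\le\tau.
\]
Let $\tau_l$ be the least $\tau$ with $v_l(\tau)\ge k_l$. Suppose that $y$ is reached at time $t-\tau^*$. Then $v_l(\tau)\le k_l\le v_l(\tau^*)$ for all $\tau<\tau^*$ and $l\in U'$. Choose $h\in U'$ with $\tau_h$ maximal, so that $\tau_h\le\tau^*\le1-\eps$. Almost surely no other $v_l$ jumps at $\tau_h$, and so $v_l(\tau_h)=k_l$ for all $l\in U'\setminus\{h\}$. By independence and a union bound over $h$, this has probability at most $|U'|(1-\eps)^{|U'|-1}$. For large $\kappa$, this is less than $\kappa^{-1/4}$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{upper}
As $\kappa\to\infty$ we have $\log_2b(V)\le(1+o(1))\mu$.
\end{proposition}
\begin{proof}
Fix $\eps$ as above and put $\mu'=\mu/(1-7\eps)$. Let $\X\subseteq\T$ be non-empty with maximum degree $\Delta$, and put $X=|\X\cap\CC|$. Proposition~\ref{clique} gives
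\[
\EE X\ge(1-6\eps)|\X|/\mu\qquad\text{and}\qquad(\EE X)^2\le\EE X^2\le(1+6\Delta\kappa^{-1/4})\,\EE X.
\]
If $|\X|\ge\mu'$, it follows that $6\Delta\kappa^{-1/4}\ge\eps|\X|/\mu$. For large $\kappa$ this implies $\Delta\ge\Delta_{|\X|}$, where $\Delta_s=\kappa^{1/5}\max\{1,s/\mu'\}$.

Put $\gamma_s=2\log(\Delta_s)/\Delta_s$. For large $\kappa$ these numbers are non-increasing in $s$, and
\[
\exp(-\gamma_s)+\exp(-\gamma_s\Delta_s)\le1-\gamma_s/2+\Delta_s^{-2}\le1.
\]
We claim that $b(\X)\le2^{\mu'}\exp(\gamma_1+\dots+\gamma_{|\X|})$ for all $\X\subseteq\T$. This is clear if $|\X|\le\mu'$. Otherwise choose $x\in\X$ of maximum degree, and let $\X'$ be obtained from $\X$ by deleting $x$ and its neighbours. Then $b(\X)=b(\X\setminus\{x\})+b(\X')$ and $|\X'|\le|\X|-\Delta_{|\X|}$. The claim follows by induction from the last display.

If $|\X|\le2\kappa^3\mu$, then $\gamma_1+\dots+\gamma_{|\X|}=O(\mu\kappa^{-1/5}\log^2\kappa)=o(\mu)$. By Lemma~\ref{rectangles} with $r=\kappa^2$ and \eqref{perimeter}, there are at most $2^{2\mu/\kappa}$ such sets $\X\subseteq\T$ with the property that every independent subset of $\T$ lies in one of them. Hence $\log_2b(\T)\le\mu'+o(\mu)$. Lemmas~\ref{rectangles} and~\ref{typical} give $\log_2b(V\setminus\T)=o(\mu)$. Since $b(V)\le b(\T)\,b(V\setminus\T)$ and $\eps$ is arbitrary, the result follows.
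\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Part (2) follows from Lemmas~\ref{lower} and~\ref{compare} and Proposition~\ref{upper}.

By the same lemmas, part (1) only requires a uniform bound on $\log_2b(V)/\mu$. Proposition~\ref{upper} gives one when $\kappa$ exceeds some constant. For bounded $\kappa$ and $d\ge2$, we use $\log_2b(V)\le4\kappa\mu$, which follows from Lemma~\ref{rectangles} and \eqref{perimeter}. For $d=1$, independent sets are semibricks, and these correspond to wide subcategories \cite{R}. So $b(V)$ is a Catalan number by \cite{IT}, at most $4^{n+1}=2^{4\mu}$.

For part (3), let $h(x)=(h_1<\dots<h_m)$ list the complement of $S_x$ in $N_{n,d}$. Then $h_j=j+|\{i\mid x_i-i\le j\}|$. It follows that $x\eHom y$ if and only if $h(x)-h(y)\in\{0,1\}^m$. Fix $R$ and let $d\to\infty$. The simplex $h(V)$ can be covered by $(1+o(1))|V|/R^m$ translates of $\{1,\dots,R\}^m$. Its part with $h_1\ge2$ contains $(1-o(1))|V|/(R+1)^m$ disjoint translates with no edges between them. The tuples in this part have $x_0=1$, so no two are related by $\eExt$, and every independent set of them defines a wide subcategory. Together with Lemma~\ref{compare}, this gives
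\[
\frac{\log Z_m(R)}{(R+1)^m}\le\liminf_{d\to\infty}\frac{\log w_{n,d}}{|V|}\le\limsup_{d\to\infty}\frac{\log a_{n,d}}{|V|}\le\frac{\log Z_m(R)}{R^m}\le\log2.
\]
Letting $R\to\infty$ shows that all three limits exist and are equal.
\end{proof}

\end{document}
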